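# Jumps, Cantor parts and continuous paths in the superposition of BV-Wasserstein curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A curve of bounded variation in the 1-Wasserstein space is a superposition of BV-paths. Such paths can move absolutely continuously, by jumps, or along a Cantor part, and we ask which of these motions the curve forces. On every complete separable metric space, we show that the least expected continuous variation of a lift equals the defect of differentiability of the curve in the Lipschitz-free space. In particular, a curve is the flow of marginals of a pure jump process exactly when it is differentiable. On $\mathbb R^n$, all fluxes of a curve share one normal component. This component gives both the least continuous variation and the least Cantor variation, and a single lift attains the two. Finally, we restore the superposition principle with continuous paths at $p=1$: if the curve is continuous and its supports are length spaces, it has continuous lifts of almost optimal length.

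## 1. Introduction

**Superposition of Wasserstein curves: existing results.** Let $(X,d)$ be a complete separable metric space and $I:=(0,1)$. For $p>1$, a $p$-absolutely continuous curve in the $p$-Wasserstein space is the flow of marginals of a random absolutely continuous path. It also solves a continuity equation (CE) with a velocity field [AGS08, Lis07, ST17]. Both statements fail for $p=1$. Their substitutes are due to Abedi–Li–Schultz [ALS24, ALS26] and Almi–Rossi–Savaré [ARS25].

Call $(\mu_t)_{t\in I}\subset\mathcal P(X)$ a *BV-Wasserstein curve* if it is càdlàg and has finite variation for the extended distance $W_1$. Write $|D\mu|$ for its variation measure, $\operatorname{Var}\mu:=|D\mu|(I)$, and $\mu(dt,dx):=\mu_t(dx)\,dt$. A *lift* is a probability measure $\pi$ on càdlàg paths with marginal $\mu_t$ at every time $t$ and with finite *length*
$$L(\pi):=\int|D\gamma|(I)\,d\pi(\gamma).$$
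By [ALS26, Theorem 1.4], every BV-Wasserstein curve has a lift with $L(\pi)=\operatorname{Var}\mu$. On geodesic spaces it solves a CE driven by a measure-valued derivation. On $\mathbb R^n$ it has a *flux*, that is, a finite vector measure $\boldsymbol\nu$ with $\partial_t\mu+\operatorname{div}\boldsymbol\nu=0$.

These results do not say how the paths move. The variation of a single path splits into absolutely continuous, Cantor and jump parts:
$$|D\gamma|=|D^{\rm a}\gamma|+|D^{\rm Ca}\gamma|+|D^{\rm j}\gamma|,\qquad |D^{\rm c}\gamma|:=|D^{\rm a}\gamma|+|D^{\rm Ca}\gamma|.$$
For a Wasserstein curve, the expectations of these parts depend on the lift. We therefore ask three questions. When do jumps suffice? When can Cantor parts be avoided? When can jumps be avoided?

**The local part of a BV-Wasserstein curve: main result.** Let $|D\mu|_\varepsilon$ be the variation measure of $(\mu_t)$ computed with the ground distance $d\wedge\varepsilon$. We define the *local part* of the curve by
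$$|D^{\rm loc}\mu|:=\lim_{\varepsilon\downarrow0}|D\mu|_\varepsilon .$$
Increments of the curve belong to the Lipschitz-free space $\mathcal F(X)$. Put
$$q_h(t):=\frac{\mu_{t+h}-\mu_{t-h}}{|D\mu|((t-h,t+h])},\qquad \Delta(t):=\inf_{g\in\mathcal F(X)}\limsup_{h\downarrow0}\|q_h(t)-g\|.$$
We call the curve *differentiable* if $q_h(t)$ converges in norm as $h\downarrow 0$ for $|D\mu|$-a.e. $t$. Equivalently, $\Delta=0$ at $|D\mu|$-a.e. time.

**Definition 1.1** (CE with a jump term). Let $\mathcal D$ be a finite-mass measure-valued derivation. Let $J$ be a nonnegative measure on $I\times\{(x,y):x\ne y\}$ with $\int d(x,y)\,dJ<\infty$. The triple $(\mu,\mathcal D,J)$ solves $(\mathrm{CE}_{\mathcal D,J})$ if, for all $\xi\in C_c^1(I)$ and $f\in\mathrm{Lip}_{\rm b}(X)$,
$$\int\xi'(t)f(x)\,d\mu+\int\xi(t)\,d\mathcal Df+\int\xi(t)\big(f(y)-f(x)\big)\,dJ=0 .$$

For $J=0$ this is the equation of [ALS26]. For $\mathcal D=0$ it is a nonlocal continuity equation as in [Erb14].

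**Theorem 1.2** (Characterization of the local part). *For every BV-Wasserstein curve on a complete separable metric space,*
$$|D^{\rm loc}\mu|=\Delta\,|D\mu|=\inf_{\pi}\int|D^{\rm c}\gamma|\,d\pi=\inf_{(\mathcal D,J)}{\Pr}^I_\#|\mathcal D| .$$
*The infima run over lifts and over solutions of $(\mathrm{CE}_{\mathcal D,J})$. Each competitor dominates $|D^{\rm loc}\mu|$ as a measure, and some sequence of competitors converges to it in total variation.*

**Theorem 1.3** (Pure jump lifts). *For such a curve, the following are equivalent:*

- (A) *the curve is differentiable;*
- (B) *it has a lift concentrated on pure jump paths, meaning $|D^{\rm c}\gamma|=0$;*
- (C) *it solves $(\mathrm{CE}_{\mathcal D,J})$ with $\mathcal D=0$;*
- (D) *it has finite variation for a ground distance $\omega\circ d$, where $\omega$ is continuous and concave, $\omega(0)=0$, $\omega(r)\ge r$, and $\omega(r)/r\to\infty$ as $r\downarrow0$.*

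*In this case, for every $\eta>0$, the lift in (B) can be chosen with $L(\pi)\le\operatorname{Var}\mu+\eta$ and $\int|D\gamma|\,d\pi\ll|D\mu|$.*

Now let $X=\mathbb R^n$ with the Euclidean norm. For a vector measure $\sigma$ on $\mathbb R^n$, let $\sigma^N$ be its component orthogonal to the Alberti–Marchese decomposability bundle $V(|\sigma|,x)$ [AM16]. Write $\bar\gamma(t):=(t,\gamma_t)$.

**Theorem 1.4** (The normal flux). *Every BV-Wasserstein curve on $\mathbb R^n$ determines a vector measure $\boldsymbol\nu^N$ with the following properties.*

1. *If $\boldsymbol\nu=\Lambda(dt)\,\boldsymbol\nu_t(dx)$ is any flux of the curve, then $\boldsymbol\nu^N=\Lambda(dt)\,(\boldsymbol\nu_t)^N$. Moreover, $|D^{\rm loc}\mu|={\Pr}^I_\#|\boldsymbol\nu^N|$.*
2. *Let $|\boldsymbol\nu^N|^\perp$ be the singular part of $|\boldsymbol\nu^N|$ with respect to $\mu$. Every lift satisfies*
$$\int\bar\gamma_\#|D^{\rm c}\gamma|\,d\pi\ge|\boldsymbol\nu^N|,\qquad\int\bar\gamma_\#|D^{\rm Ca}\gamma|\,d\pi\ge|\boldsymbol\nu^N|^\perp. \tag{1.1}$$
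3. *There is a lift for which both inequalities are equalities.*

*In particular, a lift without Cantor parts exists if and only if $\boldsymbol\nu^N\ll\mu$.*

**Further results on continuous lifts.** The curve $(1-t)\delta_y+t\delta_z$ has no lift on continuous paths, and examples of this kind motivated the use of càdlàg paths in [ALS24]. The next theorem shows that the obstruction comes from the geometry of the supports.

**Theorem 1.5** (Continuous superposition for $p=1$). *Let $(\mu_t)$ be a continuous BV-Wasserstein curve on a complete separable metric space. Assume that $(\operatorname{supp}\mu_t,d)$ is a length space for every $t$. Then, for every $\eta>0$, there is a lift concentrated on continuous paths with $L(\pi)\le\operatorname{Var}\mu+\eta$. If the curve is differentiable, these paths can also be taken singular, meaning $|D^{\rm a}\gamma|=0$.*

No densities, lower mass bounds or compactness are assumed. For positive densities, the theorems combine into a dichotomy.

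**Corollary 1.6.** *Let $\Omega\subset\mathbb R^n$ be open and convex. Let $(\mu_t)$ be absolutely continuous for $W_1$, with each $\mu_t$ equivalent to $\mathcal L^n|_\Omega$. Then exactly one of the following holds.*

1. *The curve is differentiable. It then has lifts of length arbitrarily close to $\operatorname{Var}\mu$ of each of the three pure types: absolutely continuous, pure jump, and continuous singular.*
2. *The curve is not differentiable. Every lift then satisfies $\int|D^{\rm Ca}\gamma|\,d\pi\ge|D^{\rm loc}\mu|\neq0$.*

**Relation to earlier work.** All Lipschitz curves in $\mathcal F(X)$ are a.e. differentiable exactly when $X$ is purely 1-unrectifiable [AGPP22]. The effect of concave gauges on $\mathcal F(X)$ goes back to Kalton [Kal04]. These results concern the whole space, whereas Theorems 1.2 and 1.3 concern one curve in an arbitrary space. Condition (D) is a concave counterpart of Lisini's theorem for convex gauges [Lis16].

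Theorem 1.4 uses the projection $\sigma\mapsto\sigma^N$ studied by Arroyo-Rabasa–Aussedat–Bouchitté [AAB26], following [BCJ05]. They also compute the defect of differentiability of $h\mapsto(\mathrm{id}+hv)_\#m$ at $h=0$, which is the closest precedent for our formula. We pass from fluxes to paths through a space-time current, as in [ST17, ARS25]. On the real line, the first assertion of Theorem 1.5 follows from the quantile coupling. Continuous random representations without control of the length are studied in [JMPR19].

Two points remain open here. We do not prove that the infima in Theorem 1.2 are attained outside $\mathbb R^n$ when $|D^{\rm loc}\mu|\neq0$. Also, the hypothesis of Theorem 1.5 is only sufficient. We obtain an exact criterion for continuous lifts only in the setting of Corollary 5.2.

**Illustrative examples.**

**Example 1.7** (A moving segment). Let $\mu_t$ be the uniform measure on $[0,1]\times\{0\}+t(a,b)\subset\mathbb R^2$. Then $(a,b)\mu$ is a flux and $\boldsymbol\nu^N=(0,b)\mu$. The speed of the curve is $\sqrt{a^2+b^2}$, while $|D^{\rm loc}\mu|=|b|\,\mathcal L^1$. All horizontal motion can be carried by jumps, and none of the vertical motion can.

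**Example 1.8** (Smooth densities that force Cantor paths). Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=2$. For $k\ge0$ set
$$R^k(t,x):=\prod_{j=1}^k\big(1+\cos(2\pi4^jx+a_jt)\big),\qquad U^k(t,x):=\chi(x)\int_0^tR^k(s,x)\,ds .$$
Integrating by parts in $s$, we can choose $a_k$ inductively so large that $\sup_t\|U^k(t,\cdot)-U^{k-1}(t,\cdot)\|_{C^k}\le2^{-k}$. The limit $U$ is smooth in $x$, uniformly in $t$, and $\int U(1,x)\,dx\ge1$.

For small $c>0$, the functions $1-c\,\partial_xU(t,\cdot)$ are probability densities on $(0,1)$ with values in $[\frac12,\frac32]$. They form a nonconstant $W_1$-Lipschitz curve with flux $c\chi R_t(dx)\,dt$, where $R_t$ is the weak limit of $R^k(t,\cdot)$. Each Riesz product $R_t$ is singular [Zyg02, Chapter V, §7], so its decomposability bundle is $\{0\}$. Hence $|D^{\rm loc}\mu|=|D\mu|$, and every lift has expected Cantor variation at least $\operatorname{Var}\mu$.

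**Organization of the paper.** Section 2 collects notation and quoted results. Section 3 proves Theorems 1.2 and 1.3. Section 4 proves Theorem 1.4 and answers a question from [ALS26]. Section 5 proves Theorem 1.5 and Corollary 1.6.

## 2. Preliminaries

### 2.1. Basic notions and notations

**BV-curves.** The variation measure of a càdlàg BV-path is the least measure such that $d(\gamma_s,\gamma_t)\le|D\gamma|((s,t])$ for $s<t$. A subscript $\varepsilon$ refers to the distance $d\wedge\varepsilon$. We have
$$|D^{\rm c}\gamma|\le|D\gamma|_\varepsilon . \tag{2.1}$$
Indeed, only finitely many jumps have size at least $\varepsilon/2$. On compact intervals avoiding them, all increments along fine partitions are at most $\varepsilon$. So $|D\gamma|_\varepsilon$ and $|D\gamma|$ agree outside a finite set.

**Derivations.** Following [ALS26], a *finite-mass measure-valued derivation* is a linear map $\mathcal D:\mathrm{Lip}_{\rm b}(X)\to\mathcal M(I\times X;\mathbb R)$ that satisfies the Leibniz rule and obeys $|\mathcal Df|\le\mathrm{lip}_{\rm a}(f)\,\lambda$ for some finite measure $\lambda$. The least such measure is $|\mathcal D|$.

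**The Lipschitz-free space.** The space $\mathcal F=\mathcal F(X)$ is the separable predual of the Lipschitz functions modulo constants [Wea18]. Every element is an absolutely convergent series of multiples of the *molecules* $\delta_y-\delta_x$. By Kantorovich duality, $\|\mu_t-\mu_s\|=W_1(\mu_s,\mu_t)$. Put
$$\|m\|_\varepsilon:=\sup\{\langle m,f\rangle:\ |f(x)-f(y)|\le d(x,y)\wedge\varepsilon\ \text{ for all }x,y\}.$$
Then $\|\mu_t-\mu_s\|_\varepsilon$ is the Wasserstein distance $W_1^\varepsilon$ for $d\wedge\varepsilon$. Since $\|\cdot\|_\varepsilon\le\|\cdot\|$ and $\|\delta_y-\delta_x\|_\varepsilon\le\varepsilon$,
$$\|m\|_\varepsilon\downarrow0\quad\text{as }\varepsilon\downarrow0,\qquad\text{for every }m\in\mathcal F. \tag{2.2}$$

By separability, countably many bounded test functions $f_i$ suffice in the supremum. For these,
$$|D\mu|_\varepsilon=\sup_i|D\langle\mu,f_i\rangle|, \tag{2.3}$$
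where the supremum is taken among measures. Indeed, the right side is at most the left side and dominates all increments. The same holds for $\varepsilon=\infty$ and for single paths. On $\mathbb R^n$, truncation and mollification allow $f_i\in C_c^1$.

**Lemma 2.1.** *Let $J$ be a nonnegative measure on $I\times X^2$ with $\int d(x,y)\,dJ<\infty$. Let $\Lambda$ be a finite measure on $I$ with ${\Pr}^I_\#(d\cdot J)\ll\Lambda$. Then there is a Bochner integrable $g\in L^1(\Lambda;\mathcal F)$ such that*
$$\int_Bg\,d\Lambda=\int_{B\times X^2}(\delta_y-\delta_x)\,dJ\qquad\text{for all Borel }B\subset I .$$
*Conversely, every $g\in L^1(\Lambda;\mathcal F)$ arises in this way.*

**Proof.** Disintegrate $d\cdot J=\Lambda(dt)K_t(dx,dy)$ and put $g(t):=\int\frac{\delta_y-\delta_x}{d(x,y)}\,dK_t$. This function is strongly measurable by Pettis' theorem. For the converse, write $g$ as an absolutely convergent series of simple functions, and expand their values in molecules. ∎

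### 2.2. Three known results

**Theorem 2.2** ([ALS26, Proposition 4.2 and Theorem 4.3]). *Every lift satisfies $\int|D\gamma|\,d\pi\ge|D\mu|$. Every BV-Wasserstein curve has a lift with equality.*

We also apply this to distances $\omega\circ d$ with $\omega$ continuous, concave and increasing. They are complete and have the same càdlàg paths as $d$. We write $W_1^\omega$ for the corresponding extended Wasserstein distance, which is complete by [ALS26, Proposition A.1].

**Theorem 2.3** ([AAB26]; see also [BCJ05, AM16]). *The map $\sigma\mapsto\sigma^N$ is linear on $\mathcal M(\mathbb R^n;\mathbb R^n)$, and $\sigma^N=0$ if and only if $\operatorname{div}\sigma\in\mathcal F(\mathbb R^n)$. For every finite measure $m$, the bundles $V(|\sigma|,\cdot)$ and $V(m,\cdot)$ agree $|\sigma|$-a.e. whenever $\sigma\ll m$. Moreover, the projection of $\nabla f$ onto $V(m,\cdot)$ extends from smooth functions to a weak\*-continuous operator $\nabla_m:\mathrm{Lip}(\mathbb R^n)\to L^\infty(m;\mathbb R^n)$.*

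**Theorem 2.4** (Smirnov [Smi93]; see also [PS12]). *Let $\mathbf T\in\mathcal M(\mathbb R^k;\mathbb R^k)$, and assume that $\operatorname{div}\mathbf T$ is a finite measure. Then there are a divergence-free measure $\mathbf C$ and a finite measure $\Pi$ on Lipschitz curves $\theta:[0,1]\to\mathbb R^k$ such that*
$$\mathbf T=\mathbf C+\int\theta_\#(\theta'\,ds)\,d\Pi,\qquad|\mathbf T|=|\mathbf C|+\int\theta_\#(|\theta'|\,ds)\,d\Pi .$$
*The points $\theta(0)$ and $\theta(1)$ are distributed according to $(\operatorname{div}\mathbf T)^+$ and $(\operatorname{div}\mathbf T)^-$.*

## 3. The local part: metric setting

### 3.1. From path measures to the continuity equation

**Lemma 3.1** (From $\pi$ to $(\mathcal D,J)$). *For a lift $\pi$, put*
$$\mathcal Df:=\int\bar\gamma_\#D^{\rm c}(f\circ\gamma)\,d\pi,\qquad J:=\int\sum_{t:\ \gamma_{t-}\ne\gamma_t}\delta_{(t,\gamma_{t-},\gamma_t)}\,d\pi .$$
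*Then $(\mu,\mathcal D,J)$ solves $(\mathrm{CE}_{\mathcal D,J})$, and ${\Pr}^I_\#|\mathcal D|\le\int|D^{\rm c}\gamma|\,d\pi$.*

**Proof.** The integrands are measurable by [ALS26, Appendix C]. Continuous parts of derivatives of real BV-functions obey the Leibniz rule, and $|D^{\rm c}(f\circ\gamma)|\le(\mathrm{lip}_{\rm a}f\circ\gamma)\,|D^{\rm c}\gamma|$. So $\mathcal D$ is a derivation with the stated mass bound. Finally, integrate the identity
$$D(f\circ\gamma)=D^{\rm c}(f\circ\gamma)+\sum_t\big(f(\gamma_t)-f(\gamma_{t-})\big)\delta_t$$
against $\xi$ and then against $\pi$. ∎

**Lemma 3.2.** *Write $|D^{\rm loc}\mu|=k\,|D\mu|$. Then $k\le\Delta$ at $|D\mu|$-a.e. time. For every solution of $(\mathrm{CE}_{\mathcal D,J})$, there is a Borel function $\Delta^*$ such that $\Delta\le\Delta^*$ at $|D\mu|$-a.e. time and $\Delta^*|D\mu|\le{\Pr}^I_\#|\mathcal D|$.*

**Proof.** Write $|D\mu|_\varepsilon=k_\varepsilon|D\mu|$. By Lebesgue differentiation, $\langle q_h(t),f_i\rangle$ converges a.e. to the density of $D\langle\mu,f_i\rangle$ with respect to $|D\mu|$. So (2.3) gives $\liminf_h\|q_h(t)\|_\varepsilon\ge k_\varepsilon(t)$. Hence, for every $g\in\mathcal F$,
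$$\limsup_h\|q_h(t)-g\|\ge k_\varepsilon(t)-\|g\|_\varepsilon .$$
Let $\varepsilon\downarrow0$ along a sequence and use (2.2). This proves $k\le\Delta$.

Given a solution, put $A:={\Pr}^I_\#|\mathcal D|$ and $\Lambda:=A+{\Pr}^I_\#(d\cdot J)$. Let $g$ be given by Lemma 2.1. The equation and right-continuity yield
$$\Big\|\mu_t-\mu_s-\int_{(s,t]}g\,d\Lambda\Big\|\le A((s,t]). \tag{3.1}$$
In particular, $|D\mu|\le\Lambda$. Write $|D\mu|=u\Lambda$ and $A=a\Lambda$. Apply Lebesgue differentiation to $u$, $a$ and the Bochner integrable function $g$. At $|D\mu|$-a.e. $t$ we obtain
$$\limsup_h\Big\|q_h(t)-\frac{g(t)}{u(t)}\Big\|\le\frac{a(t)}{u(t)} .$$
Take $\Delta^*:=a/u$ on $\{u>0\}$. ∎

### 3.2. From the local part to path measures

We now apply Theorem 2.2 to concave modifications of $d$. A coupling that is optimal for one cost need not be good for another, so we first need a subadditivity estimate. It follows from the standard splitting of a function by inf-convolutions.

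**Lemma 3.3.**

1. *If $\omega(r)=r+b\,(r\wedge\varepsilon)$ with $b>0$, then $W_1^\omega\le W_1+(b+2)W_1^\varepsilon$.*
2. *If $\omega(r)=r+\sum_{k\ge1}r\wedge\varepsilon_k$ with $0<\varepsilon_{k+1}\le\varepsilon_k/2$, then $W_1^\omega\le W_1+\sum_{k\ge1}(2k+1)W_1^{\varepsilon_k}$.*

**Proof.** Let $f$ be bounded and 1-Lipschitz for $\omega\circ d$. The function $f^{(a)}:=\inf_y\{f(y)+a\,d(\cdot,y)\}$ is $a$-Lipschitz and increases with $a$. If $\omega(r)\le ar+c$ for all $r$, then $f-c\le f^{(a)}\le f$.

In case (1), $f-f^{(1)}$ is $(b+2)$-Lipschitz and takes values in $[0,b\varepsilon]$. It is therefore $(b+2)$-Lipschitz for $d\wedge\varepsilon$.

In case (2), we have $\omega(r)\le kr+2\varepsilon_k$ for each $k\ge1$. Thus
$$f=f^{(1)}+\sum_{k\ge1}\big(f^{(k+1)}-f^{(k)}\big)$$
with uniform convergence. The $k$-th term is $(2k+1)$-Lipschitz and takes values in $[0,2\varepsilon_k]$. It is therefore $(2k+1)$-Lipschitz for $d\wedge\varepsilon_k$.

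Both claims now follow from Kantorovich duality. ∎

**Proof of Theorem 1.2.** Lemmas 3.1 and 3.2 show that every competitor dominates $|D^{\rm loc}\mu|$.

Fix $b,\varepsilon>0$, and let $\omega$ be as in Lemma 3.3(1). The curve is càdlàg and BV for $W_1^\omega$. Let $\pi$ be an optimal lift for this distance. The variation for a sum of two distances is the sum of the variations, as common refinements of partitions show. Therefore
$$L(\pi)+b\int|D\gamma|_\varepsilon(I)\,d\pi\le\operatorname{Var}\mu+(b+2)\,|D\mu|_\varepsilon(I).$$
Since $L(\pi)\ge\operatorname{Var}\mu$, inequality (2.1) gives
$$\int|D^{\rm c}\gamma|(I)\,d\pi\le\Big(1+\frac2b\Big)|D\mu|_\varepsilon(I).$$
Letting $b\to\infty$ and $\varepsilon\to0$ identifies the infimum over lifts. By Lemma 3.1, it also identifies the infimum over solutions.

For these solutions, Lemma 3.2 gives $k\le\Delta\le\Delta^*$, and $\int(\Delta^*-k)\,d|D\mu|$ is arbitrarily small. Hence $\Delta=k$ at $|D\mu|$-a.e. time. ∎

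**Proof of Theorem 1.3.** By Theorem 1.2, (A) means that $|D^{\rm loc}\mu|=0$. Lemma 3.1 gives (B)⇒(C), and Theorem 1.2 gives (C)⇒(A).

Assume (A). Choose $\varepsilon_k$ as in Lemma 3.3(2), so small that $\sum_k(2k+1)|D\mu|_{\varepsilon_k}(I)\le\eta$. The $W_1^\omega$-increments of the curve are then dominated by the measure
$$\beta:=|D\mu|+\sum_k(2k+1)|D\mu|_{\varepsilon_k}.$$
It satisfies $\beta\ll|D\mu|$ and $\beta(I)\le\operatorname{Var}\mu+\eta$. This proves (D).

Assume (D). The curve is càdlàg for $W_1^\omega$, because this distance is complete and dominates $W_1$. Let $\pi$ be an optimal lift for $\omega\circ d$. It has finite length since $\omega(r)\ge r$. For every $a>0$ there is $\varepsilon>0$ such that $\omega(r)\ge a\,(r\wedge\varepsilon)$. By (2.1), the $\omega\circ d$-variation of $\gamma$ is at least $a\,|D^{\rm c}\gamma|(I)$ for every $a$. So $|D^{\rm c}\gamma|=0$ for $\pi$-a.e. $\gamma$, which is (B).

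For the gauge constructed above, $\int|D\gamma|\,d\pi\le\beta$. This gives the last assertion. ∎

## 4. The normal flux: $\mathbb R^n$ setting

### 4.1. From flux measures to path measures

**Proof of Theorem 1.4.** We divide the proof into four steps. Throughout, $\|\sigma\|$ is the total variation of a vector measure, and $\sigma^T:=\sigma-\sigma^N$. The normal part is positively homogeneous, so the choice of the disintegrating measure $\Lambda$ is immaterial. We enlarge $\Lambda$ whenever necessary.

**Step 1** (The continuous part of a lift)**.** Let $\boldsymbol\nu$ be a flux and $\pi$ a lift. Put
$$\boldsymbol\nu^\pi:=\int\bar\gamma_\#D^{\rm c}\gamma\,d\pi .$$
By the chain rule, the derivation of Lemma 3.1 satisfies $\mathcal Df=\nabla f\cdot\boldsymbol\nu^\pi$ for $f\in C_c^1$. Let $g$ represent $J$ as in Lemma 2.1. Compare the two continuity equations on a countable dense subset of $C_c^1$. For $\Lambda$-a.e. $t$ we get
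$$-\operatorname{div}(\boldsymbol\nu_t-\boldsymbol\nu_t^\pi)=g(t)\in\mathcal F .$$
Theorem 2.3 then gives
$$(\boldsymbol\nu_t^\pi)^N=(\boldsymbol\nu_t)^N\qquad\text{for }\Lambda\text{-a.e. }t. \tag{4.1}$$

**Step 2** (Construction of $\boldsymbol\nu^N$)**.** Write $|D^{\rm loc}\mu|=\kappa\Lambda$. By (2.3), the density of $|D\mu|_\varepsilon$ with respect to $\Lambda$ is
$$\sup_i\Big|\int\nabla f_i\cdot d\boldsymbol\nu_t\Big|\le\|(\boldsymbol\nu_t)^N\|+\|\operatorname{div}(\boldsymbol\nu_t)^T\|_\varepsilon .$$
Using (2.2) and (4.1), we obtain, for every lift,
$$\kappa(t)\le\|(\boldsymbol\nu_t)^N\|\le\|\boldsymbol\nu_t^\pi\|\qquad\text{for }\Lambda\text{-a.e. }t.$$
Theorem 1.2 provides lifts $\pi_j$ with $\int(\|\boldsymbol\nu_t^{\pi_j}\|-\kappa)\,d\Lambda\to0$. Hence $\kappa(t)=\|(\boldsymbol\nu_t)^N\|$ a.e.

Pointwise orthogonality and Minkowski's inequality give $\|\sigma^T\|^2+\|\sigma^N\|^2\le\|\sigma\|^2$. Therefore
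$$\|\boldsymbol\nu_t^{\pi_j}-(\boldsymbol\nu_t)^N\|\le\big(\|\boldsymbol\nu_t^{\pi_j}\|^2-\kappa(t)^2\big)^{1/2}.$$
The right side tends to zero in $L^1(\Lambda)$ by the Cauchy–Schwarz inequality. So $\boldsymbol\nu^{\pi_j}$ converges in total variation to a measure $\boldsymbol\nu^N$ whose slices are $(\boldsymbol\nu_t)^N$. The lifts $\pi_j$ do not depend on $\boldsymbol\nu$, and so neither does $\boldsymbol\nu^N$. This proves (1).

**Step 3** (Lower bounds)**.** By (4.1),
$$|\boldsymbol\nu^N|\le|\boldsymbol\nu^\pi|\le\int\bar\gamma_\#|D^{\rm a}\gamma|\,d\pi+\int\bar\gamma_\#|D^{\rm Ca}\gamma|\,d\pi .$$
This is the first inequality in (1.1). The first term on the right is absolutely continuous with respect to $\mu$. Taking singular parts gives the second inequality.

**Step 4** (A lift with equality)**.** The function $g(t):=-\operatorname{div}(\boldsymbol\nu_t)^T$ takes values in $\mathcal F$, is weakly measurable, and satisfies $\|g(t)\|\le\|\boldsymbol\nu_t\|$. Thus $g\in L^1(\Lambda;\mathcal F)$. Represent it by a measure $J$ using Lemma 2.1.

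We route these jumps through an extra dimension. Identify $\mathbb R^n$ with $\mathbb R^n\times\{0\}\subset\mathbb R^{n+1}$. Let $\tau_{x,y}$ be the oriented length measure of the polygonal path from $(x,0)$ through $(\frac{x+y}2,|x-y|)$ to $(y,0)$. Its mass is at most $3|x-y|$. On $\mathbb R\times\mathbb R^{n+1}$ define
$$\mathbf T:=(\mu,\boldsymbol\nu^N)+\int(0,\delta_t\otimes\tau_{x,y})\,dJ(t,x,y).$$
This measure is finite. By the continuity equation, $\operatorname{div}\mathbf T=\delta_0\otimes\mu_{0+}-\delta_1\otimes\mu_{1-}$. On $H:=I\times\mathbb R^n$ it equals $(\mu,\boldsymbol\nu^N)$. Write $\mathbf T=(w_0,w_x)|\mathbf T|$, so that $w_0|\mathbf T|=\mu$.

Apply Theorem 2.4. The measure $\Pi$ is a probability. Since there is no cancellation, $\Pi$-a.e. curve $\theta=(\theta_0,\theta_x)$ satisfies $\theta'=|\theta'|\,w(\theta)$ a.e. Thus $\theta_0$ is nondecreasing and runs from $0$ to $1$. It follows that $\int\theta_\#(\theta_0'\,ds)\,d\Pi$ is a probability measure dominated by $\mu$, and so it equals $\mu$.

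Define
$$s(t):=\max\{s:\theta_0(s)=t\},\qquad\gamma_t:=\theta_x(s(t)).$$
The path $\gamma$ is càdlàg, and its variation is at most the length of $\theta$. Let $\pi$ be its law. We have $\theta_\#(\theta_0'\,ds)=\bar\gamma_\#dt$. So $\gamma_t$ has law $\mu_t$ for a.e. $t$, and then for every $t$ by right-continuity. In particular, $\gamma$ stays in $\mathbb R^n$, and $\pi$ is a lift.

On $I$ we have $D\gamma=(\theta_0)_\#(\theta_x'\,ds)$. Let $E$ be the set of parameters $s$ with $\theta_0(s)\in I$ that lie in no nontrivial interval on which $\theta_0$ is constant. The intervals of constancy produce only atoms, so
$$D^{\rm c}\gamma=(\theta_0)_\#(1_E\,\theta_x'\,ds).$$
For $s\in E$ we have $\theta(s)=\bar\gamma(\theta_0(s))\in H$. Hence
$$\int\bar\gamma_\#|D^{\rm c}\gamma|\,d\pi\le1_H\,|w_x|\,|\mathbf T|=|\boldsymbol\nu^N| .$$
By the area formula, the parameters with $\theta_0'>0$ contribute only to $D^{\rm a}\gamma$. Therefore
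$$\int\bar\gamma_\#|D^{\rm Ca}\gamma|\,d\pi\le1_{H\cap\{w_0=0\}}\,|w_x|\,|\mathbf T|=|\boldsymbol\nu^N|^\perp .$$
Together with Step 3, this proves (3). ∎

### 4.2. Weak\*-type continuous derivations

A derivation is *weak\*-type continuous* if $f\mapsto\int g\,d\mathcal Df$ is sequentially weak\*-continuous for every bounded continuous $g$. Section 3.4 of [ALS26] asks which vector measures induce such a derivation. The answer follows from Theorem 2.3. It involves the bundle of the spatial marginal, whereas differentiability involves the bundles of the time slices.

**Proposition 4.1.** *Let $\boldsymbol\nu\in\mathcal M(I\times\mathbb R^n;\mathbb R^n)$, and let $m$ be the spatial marginal of $|\boldsymbol\nu|$. The map $f\mapsto\nabla f\cdot\boldsymbol\nu$ on $C^1_c(\mathbb R^n)$ extends to a weak\*-type continuous derivation if and only if*
$$\frac{d\boldsymbol\nu}{d|\boldsymbol\nu|}(t,x)\in V(m,x)\qquad\text{for }|\boldsymbol\nu|\text{-a.e. }(t,x).$$

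**Proof.** For bounded continuous $g$, let $\sigma_g\ll m$ be the spatial marginal of $g\boldsymbol\nu$.

If the condition holds, put $\mathcal Df:=\nabla_mf\cdot\boldsymbol\nu$. Then $\int g\,d\mathcal Df=\int\nabla_mf\cdot d\sigma_g$ is weak\*-continuous in $f$. The Leibniz rule extends from smooth functions by approximating one factor at a time.

Conversely, let $\mathcal D$ be such an extension, and take $g$ with compact support. Choose a smooth cutoff $\chi$ equal to $1$ near the spatial support of $g$. The functional $f\mapsto\int g\,d\mathcal D(\chi f)$ on Lipschitz functions vanishes on constants and is sequentially weak\*-continuous. It therefore belongs to $\mathcal F$. It also equals $-\operatorname{div}\sigma_g$, so $\sigma_g$ is tangent to $V(m,\cdot)$. Thus the component of $\boldsymbol\nu$ orthogonal to $V(m,x)$ annihilates every such $g$, and it vanishes. ∎

## 5. From càdlàg lifts to continuous lifts

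We view a lift as a random path $\gamma$. It has *no fixed jumps* if the measure $\mathbb E|D\gamma|$ has no atoms. Let $j(\gamma)$ be the size of its largest jump, and let $S_t:=\operatorname{supp}\mu_t$.

The idea is to break a long jump into short ones. Between two short jumps, the particle follows another path of the lift for a short time. This perturbs the marginals, but the perturbation has small variation and can be corrected at small cost.

### 5.1. Splitting the jumps

**Lemma 5.1.** *Let $(\mu_t)$ be as in Theorem 1.5. Let $\gamma$ be a lift with no fixed jumps, and let $0<\delta<1$. On an enlarged probability space there is a lift $\gamma'$ with no fixed jumps such that*
$$\mathbb E\operatorname{Var}\gamma'\le\mathbb E\operatorname{Var}\gamma+\delta,$$
*and such that, with probability at least $1-\delta$,*
$$j(\gamma')\le\delta,\qquad\sup_td(\gamma_t,\gamma_t')\le j(\gamma)+\delta,\qquad\mathcal L^1(\{\gamma\ne\gamma'\})\le\delta. \tag{5.1}$$
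*If $\gamma$ is pure jump, then $\gamma'$ can be chosen pure jump.*

**Proof.** Let $\pi$ be the law of $\gamma$, and put $\Lambda:=\mathbb E|D\gamma|$ and $K:=1+\Lambda(I)$. After the time change $t\mapsto(t+\Lambda((0,t]))/K$, we may assume that $\Lambda\le K\mathcal L^1$. This affects only the last inequality in (5.1). The inverse time change is $K$-Lipschitz, so it suffices to prove that inequality with $\delta/K$ in place of $\delta$.

**Step 1** (Jumps join points of the support)**.** We claim that, almost surely, $\gamma_{s-},\gamma_s\in S_s$ at every jump time $s$.

Let $B$ belong to a countable base of open sets. By continuity of the curve, $C_B:=\{t:\mu_t(B)=0\}$ is closed. Almost surely, $\gamma$ avoids $B$ at all times of a fixed countable dense subset of $C_B$.

Suppose that $s\in C_B$ and that $\gamma_{s-}$ or $\gamma_s$ lies in $B$. Then $\gamma$ lies in $B$ on an open interval adjacent to $s$, and this interval must miss $C_B$. So $s$ is an endpoint of a component of $I\setminus C_B$. There are only countably many such times, and almost surely $\gamma$ jumps at none of them. This proves the claim.

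**Step 2** (Chains)**.** Call a jump *large* if its size exceeds $\delta/2$. The expected number of large jumps in an interval of length $\ell$ is at most $2K\ell/\delta$. Let $N$ be their total number. Fix $0<\rho\le\delta/2$ with $\rho\,\mathbb EN\le\delta/4$.

Consider a large jump from $a$ to $b$ at time $s$. A *chain* for it is a tuple $(r;z_1,\dots,z_m)$, with $r>0$ rational and $z_i$ in a fixed countable dense set, such that $\mu_s(B(z_i,r))>0$ for $1\le i\le m$ and
$$\max_{0\le i\le m}\big(d(z_i,z_{i+1})+2r\big)\le\frac\delta2,\qquad\sum_{i=0}^m\big(d(z_i,z_{i+1})+2r\big)\le d(a,b)+\rho. \tag{5.2}$$
Here $z_0:=a$ and $z_{m+1}:=b$. A chain exists by Step 1: subdivide an almost shortest curve from $a$ to $b$ in $S_s$, and choose the $z_i$ close to the subdivision points. Assign to each large jump its first chain in a fixed enumeration of all tuples. This choice is Borel.

For $M\in\mathbb N$, let $G$ be the event that the following hold:

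- all large jumps occur before time $1-1/M$, at mutual time distances greater than $1/M$;
- their chains are among the first $M$ tuples;
- all balls of these chains satisfy $\mu_s(B(z_i,r))\ge1/M$.

Fix $M$ such that $\mathbb P(G)\ge1-\delta/4$. Let $m_*$ bound the number of points in the first $M$ tuples. Below, sums over $s$ run over the large jumps on $G$ and are empty outside $G$.

**Step 3** (The modified path)**.** Conditionally on $\gamma$, draw for each $s$ and each $1\le i\le m$ an independent path $\xi^{s,i}$ with law
$$\pi\big(\,\cdot\mid\xi_s\in B(z_i,r)\big).$$
This law is at most $M\pi$. For $0<\tau<1/(Mm_*)$, put
$$\tilde\gamma_t:=\xi^{s,i}_t\qquad\text{for }t\in I_{s,i}:=[s+(i-1)\tau,\ s+i\tau),$$
and $\tilde\gamma_t:=\gamma_t$ at all other times. The windows $[s,s+m\tau]$ are disjoint, and their total length is at most $Mm_*\tau$. Set
$$\mathcal E:=\sum_s\Big(|D\gamma|+\sum_i|D\xi^{s,i}|\Big)\big((s,s+m\tau]\big).$$

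We have $\mathbb E\,\mathcal E\to0$ as $\tau\downarrow0$. For the terms containing $\gamma$, this follows from dominated convergence. The expected sum of the other terms is at most $m_*^2MK\tau\,\mathbb EN$.

Within a window, compare $\tilde\gamma$ with the step path through $a,\xi^{s,1}_s,\dots,\xi^{s,m}_s,b$. By (5.2),
$$\operatorname{Var}\tilde\gamma\le\operatorname{Var}\gamma+\rho N+3\mathcal E. \tag{5.3}$$
On $G$, the same comparison gives
$$j(\tilde\gamma)\le\frac\delta2+\mathcal E,\qquad\sup_td(\gamma_t,\tilde\gamma_t)\le j(\gamma)+\rho+\mathcal E. \tag{5.4}$$
The path $\tilde\gamma$ has no fixed jumps. Indeed, a given time has probability zero of being of the form $s+i\tau$, and the conditional laws of the $\xi^{s,i}$ are dominated by $M\pi$.

**Step 4** (The error in the marginals)**.** Let $\tilde\mu_t$ be the law of $\tilde\gamma_t$. If $\tilde\gamma_t\ne\gamma_t$, a large jump occurred in $(t-m_*\tau,t]$. Hence
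$$\tilde\mu_t\le\Big(1+\frac{2MKm_*\tau}{\delta}\Big)\mu_t. \tag{5.5}$$

Consider the $\mathcal F$-valued curve
$$e_t:=\tilde\mu_t-\mu_t=\mathbb E\sum_{s,i}1_{I_{s,i}}(t)\big(\delta_{\xi^{s,i}_t}-\delta_{\gamma_t}\big).$$
We claim that
$$\operatorname{Var}e\to0\qquad\text{as }\tau\downarrow0. \tag{5.6}$$
Freeze the positions at the jump time, and define
$$e^0_t:=\mathbb E\sum_{s,i}1_{I_{s,i}}(t)\big(\delta_{\xi^{s,i}_s}-\delta_{\gamma_s}\big).$$
In each summand of $e-e^0$, count the variation on entering $I_{s,i}$, inside it, and on leaving it. This gives $\operatorname{Var}(e-e^0)\le3m_*\mathbb E\,\mathcal E$.

For fixed $i$, consider the intensity measure of the random points $(s,\gamma_s,\xi^{s,i}_s)$. It does not depend on $\tau$, and its time marginal is at most $(2K/\delta)\mathcal L^1$. By (5.2), the distance between the two positions is integrable. Lemma 2.1 thus gives functions $g_i\in L^1(\mathbb R;\mathcal F)$, vanishing outside $I$ and independent of $\tau$, such that
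$$e^0_t=\sum_{i=1}^{m_*}\int_{t-i\tau}^{t-(i-1)\tau}g_i(s)\,ds .$$
Consequently,
$$\operatorname{Var}e^0\le\sum_{i=1}^{m_*}\|g_i-g_i(\cdot-\tau)\|_{L^1(\mathbb R;\mathcal F)}.$$
The right side tends to zero, because translations are continuous in $L^1(\mathbb R;\mathcal F)$. This proves (5.6).

**Step 5** (Correction of the marginals)**.** Put $\alpha:=\delta/4$. Choose $\tau$ so small that
$$\tilde\mu_t\le(1+\alpha)\mu_t,\qquad3\mathbb E\,\mathcal E+\operatorname{Var}e\le\frac\delta4,\qquad\mathbb P\Big(\mathcal E>\frac\delta2\Big)\le\frac\delta4,\qquad Mm_*\tau\le\frac\delta K .$$
Then
$$\hat\mu_t:=\frac{\mu_t-(1-\alpha)\tilde\mu_t}{\alpha}=\mu_t-\frac{1-\alpha}{\alpha}\,e_t$$
is a continuous curve of probability measures, and $\operatorname{Var}\hat\mu\le\operatorname{Var}\mu+\alpha^{-1}\operatorname{Var}e$. By Theorem 2.2, it has a lift $\zeta$ with no fixed jumps and $\mathbb E\operatorname{Var}\zeta\le\operatorname{Var}\hat\mu+\delta$.

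If $\gamma$ is pure jump, so is $\tilde\gamma$. The local parts of $\mu$ and $\tilde\mu$ then vanish, and hence so does that of $\hat\mu$. In this case Theorem 1.3 allows us to choose $\zeta$ pure jump with the same properties.

Using an independent coin, let $\gamma':=\tilde\gamma$ with probability $1-\alpha$, and $\gamma':=\zeta$ otherwise. Then $\gamma'$ is a lift of $(\mu_t)$ with no fixed jumps. By (5.3) and $\operatorname{Var}\mu\le\mathbb E\operatorname{Var}\gamma$,
$$\mathbb E\operatorname{Var}\gamma'\le\mathbb E\operatorname{Var}\gamma+\rho\,\mathbb EN+3\mathbb E\,\mathcal E+\operatorname{Var}e+\alpha\delta\le\mathbb E\operatorname{Var}\gamma+\delta .$$
By (5.4), the inequalities (5.1) hold whenever $G$ occurs, $\mathcal E\le\delta/2$, and the coin selects $\tilde\gamma$. This event has probability at least $1-3\delta/4$. ∎

### 5.2. Passage to the limit

**Proof of Theorem 1.5.** We may assume $\eta<1$. Let $\gamma^0$ be an optimal lift. It has no fixed jumps, since $|D\mu|$ has no atoms. Apply Lemma 5.1 successively with $\delta_k:=\eta2^{-k-1}$, $k\ge1$, and realize the resulting lifts $\gamma^k$ on one probability space.

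By the Borel–Cantelli lemma, almost surely, for all large $k$,
$$j(\gamma^k)\le\delta_k,\qquad\sup_td(\gamma^k_t,\gamma^{k+1}_t)\le\delta_k+\delta_{k+1}.$$
So $\gamma^k$ converges uniformly to a continuous path $\gamma$. Each $\gamma_t$ has law $\mu_t$. Lower semicontinuity of the variation and Fatou's lemma give
$$\mathbb E\operatorname{Var}\gamma\le\mathbb E\operatorname{Var}\gamma^0+\eta/2 .$$

If the curve is differentiable, start instead from the pure jump lift of Theorem 1.3 with error $\eta/2$, and keep every $\gamma^k$ pure jump. Almost surely, $\mathcal L^1(\{\gamma\neq\gamma^k\})\to0$. For Lipschitz $f$, the BV-functions $f\circ\gamma$ and $f\circ\gamma^k$ have equal derivatives a.e. on $\{\gamma=\gamma^k\}$. Hence $(f\circ\gamma)'=0$ a.e. By (2.3), $|D\gamma|$ is the supremum of countably many singular measures, so it is singular. ∎

**Corollary 5.2** (Constant support). *Assume that $\operatorname{supp}\mu_t=S$ for all $t$, and that the length distance $d_S$ of $S$ is finite and induces the topology of $S$. Then a lift on continuous paths exists if and only if the curve is continuous and BV for the Wasserstein distance of $d_S$. The infimum of the lengths of such lifts is the variation in that distance.*

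**Proof.** Almost every path of such a lift stays in the closed set $S$ and has the same length for $d$ and $d_S$. This gives necessity and the lower bound. For the converse, apply Theorem 1.5 in the complete separable length space $(S,d_S)$. ∎

**Proof of Corollary 1.6.** Divergences of integrable vector fields belong to $\mathcal F$. By the linearity in Theorem 2.3, $\sigma^N$ is therefore singular with respect to $\mathcal L^n$ for every $\sigma$. So $\boldsymbol\nu^N$ has singular slices, and $\boldsymbol\nu^N\perp\mu$. Theorem 1.4 then gives the inequality in (2) for every lift. By Theorem 1.2, $|D^{\rm loc}\mu|\ne0$ exactly when the curve is not differentiable.

Suppose that the curve is differentiable, and work in $X=\overline\Omega$. Theorems 1.3 and 1.5 provide the pure jump lifts and the continuous singular lifts. By (3.1) with $\mathcal D=0$ and absolute continuity, the curve is the Bochner integral of a function $\dot\mu\in L^1(I;\mathcal F(\overline\Omega))$, and $\int\|\dot\mu_t\|\,dt=\operatorname{Var}\mu$.

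The map $-\operatorname{div}:L^1(\Omega;\mathbb R^n)\to\mathcal F(\overline\Omega)$ is a metric quotient map [CKK17]. Expanding $\dot\mu$ in simple functions, we obtain a flux $w\in L^1(I\times\Omega;\mathbb R^n)$ with $\|w\|_{L^1}\le\operatorname{Var}\mu+\eta$. Since the densities are positive, this flux equals $v\mu$ for some $v\in L^1(\mu;\mathbb R^n)$.

By Ambrosio's superposition principle [AC14, Theorem 3.4], a narrowly continuous solution with such a velocity has a lift concentrated on absolutely continuous integral curves of $v$. Its length is $\int|v|\,d\mu=\|w\|_{L^1}$. ∎
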